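# Exact Dispersion-Managed Coupled Breathers in Optical Transmission Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $N$-component nonlinear Schrödinger equation (**NLS**) of a line with zero path-averaged dispersion has exactly periodic, exponentially localized pulses. No trial function or averaging is used, and loss and lumped amplification are included. Breathers with proportional components exist for every phase shift per period in $(0,2\pi)$. Breathers with mutually orthogonal components exist for every $N$ and all component energies whose sum lies below an explicit bound. For a small residual dispersion $\delta$ of either sign, we find pulses that return after one period with an error $O(e^{-c/\sqrt{|\delta|}})$. The results are then reduced to the averaged single **NLS** and to the two-step map.

## 1. Introduction

A dispersion-managed (**DM**) line joins fibers of opposite dispersion, so that a pulse stretches and recompresses in every period. A breather is a pulse that returns to its initial shape, up to a phase, at the end of each period. Its existence has mainly been studied in two approximations.

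The first is the Gaussian reduction to ordinary differential equations, used by Kutz et al.$^{1}$ and known to have periodic orbits in the scalar case.$^{2}$ Elim and Zen$^{3}$ extended it to two components, suggested periodic coupled breathers from phase-plane pictures, and left the $N$-component system open.

The second is the averaged equation of Gabitov and Turitsyn.$^{4}$ Its ground states were constructed by Zharnitsky et al.$^{5}$ for positive average dispersion, and by Kunze$^{6}$ and Hundertmark and Lee$^{7}$ for zero average. Exponential decay was proved by Erdoğan et al.,$^{8}$ and recently, for the Fourier modes on a torus, by Herr et al.$^{9}$ Orthogonally polarized internal modes of a **DM** soliton were studied by Lakoba and Pelinovsky.$^{10}$

For the original equation, averaging yields nearly periodic pulses, with errors that are powers of a small parameter.$^{5,11,12}$ Murphy,$^{12}$ working in three dimensions with positive average, records the existence of true solitons as open. At nonzero average, asymptotic and numerical studies predict radiative decay.$^{13,14}$ We know of no earlier existence proof for an exact localized breather of the full **DM** equation, even with one component.

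The aim here is to give such a proof at zero average dispersion, for any number of components. We regard the total intensity as a potential and optimize the eigenphases of its linear period map. Optimizing eigenvalues over potentials goes back to Keller.$^{15}$ We also use the concentration-compactness principle of Lions$^{16}$ and the binding strategy for orthonormal systems of Gontier, Lewin, Nazar and Frank.$^{17}$ Those authors found that binding fails for the one-dimensional cubic **NLS** with constant dispersion. It holds in a **DM** line, because pulses separated in frequency by $\xi$ have an attractive interaction of order $1/\xi$.

**Section 2** formulates the system, and **Section 3** develops the linear period map and proves localization. **Section 4** constructs the breathers (Results **II** and **III**). **Section 5** treats normal and anomalous residual dispersion (Result **IV**). **Section 6** gives the reduced cases, and **Section 7** concludes.

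## 2. Formulation of the Nonintegrable Vector NLS

We consider

$$i\frac{\partial U_j}{\partial Z}+\frac{\sigma(Z)}2\frac{\partial^2U_j}{\partial T^2}+\Upsilon(Z)\Big(\sum_{k=1}^N|U_k|^2\Big)U_j=0,\qquad j=1,\dots,N. \tag{1}$$

For $N=2$ this is eq.(7) of Ref. 3 without the noise term. Both coefficients have period $P$. One period consists of finitely many segments, on each of which $\sigma$ is a nonzero constant. The loss and gain factor $\Upsilon$ lies between two positive constants and may jump at the amplifiers. Dispersion is measured in a fixed unit, so the residual dispersion $\delta=\int_0^P\sigma\,dZ$ may vanish.

We put

$$\Lambda=\int_0^P\Upsilon,\qquad z=\frac1\Lambda\int_0^Z\Upsilon,\qquad s(z)=\int_0^Z\sigma,\qquad u_j=\sqrt\Lambda\,U_j. \tag{2}$$

The period becomes $1$, $s(1)=\delta$, and $u=(u_1,\dots,u_N)$ obeys

$$iu_z+\tfrac12s'(z)u_{TT}+|u|^2u=0. \tag{3}$$

For some constant $L$ and every interval $I$,

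$$s(0)=0,\qquad |s'|\le L,\qquad |\{z\in[0,1]:s(z)\in I\}|\le L|I|. \tag{4}$$

Let $\Omega=[0,1]\times\mathbb R$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ and $\langle f,h\rangle=\int\bar fh$ for $L^2(\mathbb R)$. Solutions are taken in the Duhamel sense in $X=C([0,1];L^2)\cap L^4(\Omega)$. A **breather** is a nonzero solution with

$$u_j(1)=e^{i\theta_j}u_j(0),\qquad 0<\theta_j<2\pi. \tag{5}$$

It extends to all distances by $U_j(Z+P)=e^{i\theta_j}U_j(Z)$. The energies $E_j=\|U_j\|^2$ are conserved, and we set $m_j=\Lambda E_j$.

## 3. The Period Map of the Linear Equation

**A. Basic Estimates**

With $D=-i\partial_T$ and $S(z)=e^{-is(z)D^2/2}$, define $(Sf)(z)=S(z)f$ and

$$S^*F=\int_0^1S(z)^*F(z)\,dz,\qquad (\Gamma F)(z)=i\int_0^zS(z)S(z')^*F(z')\,dz'. \tag{6}$$

The dispersive estimate bounds $S(z)S(z')^*:L^{4/3}(\mathbb R)\to L^4(\mathbb R)$ by $(2\pi|s(z)-s(z')|)^{-1/4}$. By eq.(4),

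$$\kappa^2=\sup_z\int_0^1\big(2\pi|s(z)-s(z')|\big)^{-1/2}dz'<\infty. \tag{7}$$

Young's inequality for kernels then gives

$$\Big\|\int_0^1c(z,z')S(z)S(z')^*F(z')\,dz'\Big\|_4\le\kappa\,\sup|c|\;\|F\|_{4/3}. \tag{8}$$

Applied to $SS^*$ and $\Gamma$, this shows that $S:L^2\to X$, $S^*:L^{4/3}\to L^2$ and $\Gamma:L^{4/3}\to X$ are bounded. If $[0,1]$ is cut into $\nu$ equal intervals $I_k$, the same estimate on the diagonal blocks gives

$$\Big\|\Gamma-i\sum_{l<k}1_{I_k}SS^*1_{I_l}\Big\|_{L^{4/3}\to L^4}\le C\nu^{-1/4}. \tag{9}$$

Let $V\in L^2(\Omega)$ be real. Since $\|V\psi\|_{4/3}\le\|V\|_2\|\psi\|_4$, iteration on subintervals where $V$ has small norm gives a unique solution of

$$\psi=Sf+\Gamma(V\psi+F),\qquad \|\psi\|_X\le C(\|f\|+\|F\|_{4/3}). \tag{10}$$

Here $C$ depends only on $L$ and a bound for $\|V\|_2$. For $F=0$, $\psi$ solves $i\psi_z+\frac12s'\psi_{TT}+V\psi=0$, and we define

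$$M_Vf=S(1)^*\psi(1)=f+iS^*(V\psi). \tag{11}$$

When $\delta=0$ this is the period map. Applying eq.(10) to $\psi-Sf$ gives $\|(M_V-1)f\|\le C\|V\,Sf\|_{4/3}$.

If $\varphi$ has data $h$ and potential $V$, and $\tilde\psi$ has data $f$ and potential $V+Y$, then

$$\langle M_Vh,M_{V+Y}f\rangle=\langle h,f\rangle+i\iint Y\bar\varphi\tilde\psi. \tag{12}$$

This follows by differentiating the inner product of two Duhamel solutions, first for forcing in $L^1_zL^2_T$ and then by density. Taking $Y=0$ and solving backward as well, we see that $M_V$ is unitary.

**B. Symmetries and Compactness**

For $g=(\tau,\xi)$ let $W_g=e^{i(\xi T-\tau D)}$ be the shift in time and frequency. Then

$$S(z)W_gS(z)^*=W_{(\tau+s(z)\xi,\,\xi)},\qquad M_{V_g}=W_gM_VW_g^*, \tag{13}$$

where $V_g(z,T)=V(z,T-\tau-s(z)\xi)$.

We need four facts. In each, the $n$th term may be formed with its own map $s_n$, provided eq.(4) holds with a common $L$.

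**(a)** If $f_n\rightharpoonup0$, then $S_nf_n\to0$ in $L^2_{loc}(\Omega)$ and $\|V\,S_nf_n\|_{4/3}\to0$ for each $V\in L^2$. In particular, $M_V-1$ is compact.

**(b)** If $V_n$ and $f_n$ are bounded and $(M_{V_n}-1)f_n\not\to0$, then along a subsequence $W_{g_n}^*f_n\rightharpoonup f\ne0$ for some $g_n$.

**(c)** If $s_n\to s$ uniformly, $V_n\rightharpoonup V$ and $f_n\rightharpoonup f$, then $M_{V_n}f_n\rightharpoonup M_Vf$. By unitarity, $M_{V_n}\to M_V$ strongly.

**(d)** If $(V_n)_{-g_n^l}\rightharpoonup V^l$ for finitely many $l$, and $|g_n^l-g_n^k|\to\infty$ for $l\ne k$, then $\sum_l\|V^l\|_2^2\le\liminf\|V_n\|_2^2$.

To prove them, we use Plancherel's theorem in $T$ and eq.(4):

$$\|Sh\cdot Sf\|_2^2=\frac1{2\pi}\int_0^1\!\!\int|\langle h,W_{(-s(z)\xi,\xi)}f\rangle|^2d\xi\,dz\le\frac L{2\pi}\iint_{|\tau|\le L|\xi|}|\langle h,W_gf\rangle|^2\frac{d\tau\,d\xi}{|\xi|}. \tag{14}$$

Moyal's identity$^{18}$ states that $\int|\langle h,W_gf\rangle|^2dg=2\pi\|h\|^2\|f\|^2$. Hence the region $|\xi|>R$ contributes $O(1/R)$, while $1/|\xi|$ is integrable over the rest. So eq.(14) tends to zero along bounded sequences for which $\langle h_n,W_gf_n\rangle\to0$ in measure on bounded sets.

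For **(a)** take $h=\gamma=\pi^{-1/4}e^{-T^2/2}$, for which $|S_n\gamma|$ is uniformly bounded below on bounded sets. Then approximate $V$ by bounded functions of compact support.

For **(b)**, the polarized Moyal identity shows that the symplectic Fourier transform of $|\langle W_g\gamma,f\rangle|^2$ is $2\pi\langle f,W_gf\rangle e^{-|g|^2/4}$. Therefore

$$\int|\langle f,W_gf\rangle|^2e^{-|g|^2/2}dg=\int|\langle W_g\gamma,f\rangle|^4dg\le2\pi\|f\|^2\sup_g|\langle W_g\gamma,f\rangle|^2. \tag{15}$$

If no such $g_n$ exist, the supremum tends to zero for $f=f_n$. Then $\|S_nf_n\|_4\to0$ by eq.(14), and $(M_{V_n}-1)f_n\to0$.

For **(c)**, pass to a subsequence with $V_n\psi_n\rightharpoonup F$ in $L^{4/3}$. Since $S_nh\to Sh$ in $L^4$ for each $h$, we have $S_n^*1_IV_n\psi_n\rightharpoonup S^*1_IF$ for every interval $I$. By **(a)** and eq.(9), $\psi_n\to\psi=Sf+\Gamma F$ in $L^2_{loc}$. Thus $F=V\psi$, and eq.(11) gives the claim.

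For **(d)**, eq.(4) gives $|\{z:|\tau+s_n(z)\xi|\le R\}|\to0$ as $|g|\to\infty$, uniformly in $n$. The functions $(V^l)_{g_n^l}$ are therefore asymptotically orthogonal, and Bessel's inequality applies.

**C. Motion of the Eigenphases**

Let $B$ be unitary with spectrum in $\{e^{ix}:|x|\le a\}$. Until Section 5 we need only $B=1$ and $a=0$. We show two further facts.

**(e)** Let $V\ge0$ and $a<\alpha<2\pi-a$. If $e^{i\alpha}$ is not an eigenvalue of $BM_{tV}$ for any $t\in[0,1]$, then $BM_V=e^{i\Theta}$ with $\Theta$ self-adjoint and $\operatorname{spec}\Theta\subset[-a,\alpha)$.

This is a form of Krein's monotonicity of Floquet multipliers. By **(a)** and the Fredholm alternative, $R_t=(e^{i\alpha}-BM_{tV})^{-1}$ exists. By eq.(12), $\partial_tM_{tV}=iM_{tV}O_t$, where $\langle f,O_tf\rangle=\iint V|\psi|^2\ge0$. The self-adjoint Cayley transform $i(2e^{i\alpha}R_t-1)$ thus has derivative $2R_t^*O_tR_t\ge0$. It sends $e^{ix}$ to $\cot\frac{\alpha-x}2$, which increases on $(\alpha-2\pi,\alpha)$. Its lower bound $\cot\frac{\alpha+a}2$ at $t=0$ persists to $t=1$, which proves **(e)**.

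**(f)** Let $BM_Vf=e^{i\theta}f$ with $\|f\|=1$, and let $\psi$ be the corresponding solution. If $BM_{V+Y}=e^{i\Theta}$ with $\|\Theta-\theta\|\le\alpha'<2\pi$, then

$$\langle f,\Theta f\rangle=\theta+\iint Y|\psi|^2+O\big(\|Y\psi\|_{4/3}^2\big), \tag{16}$$

uniformly for $V,Y$ bounded in $L^2$ and $\alpha'$ fixed.

Indeed, eq.(10) gives $\|\tilde\psi-\psi\|_4\le C\|Y\psi\|_{4/3}$, so eq.(12) becomes

$$\langle f,e^{i(\Theta-\theta)}f\rangle=1+i\iint Y|\psi|^2+O\big(\|Y\psi\|_{4/3}^2\big).$$

Now take real and imaginary parts and use $|x-\sin x|\le C(1-\cos x)$ for $|x|\le\alpha'$.

**D. Localization**

Suppose $u\in X^N$ solves eq.(3) with $BS(1)^*u_j(1)=e^{i\theta_j}u_j(0)$ and $e^{i\theta_j}\notin\operatorname{spec}B$. Solving for $u(0)$, and writing $\mathcal N(u)=|u|^2u$, we find

$$u=K\mathcal N(u),\qquad K=\Gamma+SHS^*,\qquad H=\operatorname{diag}\big(i(e^{i\theta_j}-B)^{-1}B\big). \tag{17}$$

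Consider any family of such solutions for which $L$ and $\|H\|$ are bounded and the intensities $|u|^2$ are precompact in $L^2(\Omega)$. Assume that each $H$ commutes with a group $W_{te}$, $t\in\mathbb R$, where $e=(e_1,e_2)$ ranges over a bounded set. We show that there are $\mu,C>0$, common to the family, such that

$$\|e^{\mu|A_z|}u(z)\|\le C,\qquad A_z=e_2T-(e_1+s(z)e_2)D. \tag{18}$$

The argument is a version of Angenent's parameter trick.$^{19}$ By eq.(13), $(G_tF)(z)=e^{itA_z}F(z)$ is a strongly continuous group of isometries of $L^4$ and $L^{4/3}$, commuting with $K$ and $\mathcal N$. Let $\Pi_\epsilon$ and $\pi_\epsilon$ be the averages of $G_t$ and $W_{te}$ against a centered Gaussian density of variance $\epsilon^2$. We claim that, for one $\epsilon>0$ and the whole family,

$$\|(1-\Pi_\epsilon)K\mathcal N'(u)\|_{L^4\to L^4}\le\tfrac12. \tag{19}$$

By eq.(9) it suffices to treat finitely many terms $1_ISH'S^*1_{I'}$ in place of $K$, with $H'=H$ or $H'=i$. Move $1-\Pi_\epsilon$ through $SH'$ and use $|\mathcal N'(u)w|\le3|u|^2|w|$. By duality each term is at most

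$$C\sup_{\|h\|=1}\big\||u|^2S(1-\pi_\epsilon)h\big\|_{4/3}.$$

If $\epsilon_n\to0$ and $h_n$ is bounded, then $(1-\pi_{\epsilon_n})h_n\rightharpoonup0$. So **(a)** and precompactness make this bound tend to zero uniformly, which proves eq.(19).

The map $\Phi(v)=v-(1-\Pi_\epsilon)K\mathcal N(v)$ is a cubic polynomial on $(L^4)^N$, regarded as a real Banach space, and $\|\Phi'(u)^{-1}\|\le2$. It therefore has an analytic local inverse with uniform radius and bounds. Moreover $\Phi(G_tu)=\Pi_\epsilon G_tu$, and the right side is entire in $t$, with uniform bounds, because it is a Gaussian convolution.

Hence $t\mapsto G_tu$ is analytic at $0$, with uniform geometric bounds on its Taylor coefficients in $L^4$. By eq.(17) the same holds in $X$. This says $\|A_z^nu(z)\|\le C\,n!\,(2\mu)^{-n}$, and summation gives eq.(18).

For a breather at $\delta=0$ we have $B=1$, so we may choose $e=(1,0)$ and $e=(-s(z_0),1)$. These give $A_{z_0}=-D$ and $A_{z_0}=T$. Using $|f(T)|^2\le2\int_{|y|\ge|T|}|ff'|\,dy$ for $f$ and for its Fourier transform, and reducing $\mu$, we obtain the following.

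**Result I.** *If $\delta=0$, every breather satisfies, for some $C,\mu>0$ and all $z$,*

$$|u(z,T)|\le Ce^{-\mu|T|},\qquad|\hat u(z,k)|\le Ce^{-\mu|k|}. \tag{20}$$

## 4. Variational Method of the Vector NLS

Throughout this section $\delta=0$.

**A. Locked Breathers**

For $0<\theta<2\pi$ define

$$r(\theta)=\inf\{\|V\|_2:\ V\ge0,\ e^{i\theta}\text{ is an eigenvalue of }M_V\}. \tag{21}$$

If $V\ge0$ and $\|V\|_2<r(\theta)$, then **(a)** and **(e)** give $M_V=e^{i\Theta_V}$, where $\Theta_V$ is compact with spectrum in $[0,\theta)$.

As in eq.(17), an eigenfunction satisfies

$$\psi(z)=i\int_0^1\Big[\frac1{e^{i\theta}-1}+1_{z'<z}\Big]S(z)S(z')^*(V\psi)(z')\,dz'.$$

The bracket has constant modulus $1/(2\sin\frac\theta2)$, so eq.(8) gives

$$r(\theta)\ge\frac2\kappa\sin\frac\theta2. \tag{22}$$

To see that $r(\theta)$ is finite, take $\theta<\theta'<2\pi$ and $V=(\theta'/\epsilon)1_{[0,\epsilon]\times[-1,1]}$. On the scale $z/\epsilon$, the generator of $S(z)^*\psi(z)$ converges strongly and boundedly to $i\theta'1_{[-1,1]}$ as $\epsilon\to0$. Thus $\langle f,M_Vf\rangle\to e^{i\theta'}$ for a unit $f$ supported in $[-1,1]$. If $r(\theta)$ were infinite, these numbers would stay in the convex hull of the arc $\{e^{ix}:0\le x\le\theta\}$, which is impossible.

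Now take a minimizing sequence $V_n$ with unit eigenvectors $f_n$. By **(b)** and eq.(13) we may assume $f_n\rightharpoonup f\ne0$ and $V_n\rightharpoonup V\ge0$. By **(c)**, $M_Vf=e^{i\theta}f$, so $V$ is a minimizer. Normalize $f$ and set

$$Y=\frac{|\psi|^2}{\|\psi\|_4^2}-\frac V{\|V\|_2}.$$

If $Y\ne0$, the strict Cauchy–Schwarz inequality gives $\iint Y|\psi|^2>0>\iint YV$. For small $\epsilon>0$ the potential $V+\epsilon Y$ is then nonnegative and has norm below $r(\theta)$, so $\langle f,\Theta_{V+\epsilon Y}f\rangle<\theta$. This contradicts eq.(16). Hence $V=m|\psi|^2$ for some $m>0$, and $\sqrt m\,\psi$ solves eq.(3).

**Result II.** *If $\delta=0$, then for every $\theta\in(0,2\pi)$ the single **NLS** has a breather $v$ with phase $\theta$ and $\|v\|_4^2=r(\theta)$. For every unit vector $c\in\mathbb C^N$, $u_j=c_jv$ is a breather of eq.(3).*

We call these breathers locked, since all components have the same width and chirp.

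**B. Interaction of Two Breathers**

Let $V'$ and $V''$ be the intensities of two breathers. The function $\int V'(z,T)V''(z,T-y)\,dT$ is continuous in $(z,y)$ and has positive integral over $y$. We fix $\tau$ so that it is positive at $(0,\tau)$, and put $g=(\tau,\xi)$. As $\xi\to+\infty$,

$$\frac c\xi\le\mathcal I:=\iint V'V''_g\le\frac C\xi,\qquad \big\|V''_g\sqrt{V'}\big\|_{4/3}^2+\big\|V'\sqrt{V''_g}\big\|_{4/3}^2\le\frac C{\xi^{3/2}}. \tag{23}$$

The lower bound comes from an interval $0\le z\le c'/\xi$, on which $s(z)\xi$ is small. For the upper bounds, eq.(20) bounds each of the three $T$-integrals by $Ce^{-c|\tau+s(z)\xi|}$. Its integral over $z$ is $O(1/\xi)$ by eq.(4). The interaction $\mathcal I$ therefore dominates the error in eq.(16).

**C. Orthogonal Breathers**

Fix $m_1,\dots,m_N>0$ and suppose that, for some $\alpha\in(0,2\pi)$,

$$\sum_jm_j<\frac{r(\alpha)^2}{2\alpha}. \tag{24}$$

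For nonempty $J\subset\{1,\dots,N\}$, and $V\ge0$ with $\|V\|_2<r(\alpha)$, define

$$\mathcal F_J(V)=\max_{(f_j)\text{ orthonormal}}\sum_{j\in J}m_j\langle f_j,\Theta_Vf_j\rangle-\frac12\|V\|_2^2,\qquad\mathcal E(J)=\sup_V\mathcal F_J(V). \tag{25}$$

By the min-max principle, the maximum is attained at eigenvectors of $\Theta_V$. Eq.(16) at the zero potential shows that $\mathcal E(J)>0$. Also, $\mathcal F_J(V)\ge0$ implies $\|V\|_2^2\le2\alpha\sum_Jm_j$, so such potentials stay away from the boundary $\|V\|_2=r(\alpha)$.

Suppose $V$ is a maximizer and $(f_j)$ is any maximizing family of eigenvectors. Let $Y=\sum_Jm_j|\psi_j|^2-V$. Then $V+\epsilon Y$ is admissible for small $\epsilon>0$, and eq.(16) gives $\mathcal F_J(V+\epsilon Y)\ge\mathcal F_J(V)+\epsilon\|Y\|_2^2-C\epsilon^2$. Thus

$$V=\sum_{j\in J}m_j|\psi_j|^2, \tag{26}$$

and $u_j=\sqrt{m_j}\,\psi_j$ solves eq.(3). It remains to find a maximizer with all eigenphases $\theta_j>0$. We use induction on $|J|$, assuming this for all proper nonempty subsets of $J$.

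*Binding.* Let $J',J''\subset J$ be disjoint and nonempty, with maximizers $V',V''$. Put $V=V'+V''_g$ as in eq.(23). Then

$$\|V\|_2^2=\|V'\|_2^2+\|V''\|_2^2+2\mathcal I,$$

so $V$ is admissible for large $\xi$ by eq.(24). Use the trial vectors $f_j$ for $j\in J'$ and $W_gf_j$ for $j\in J''$. By eq.(20), orthonormalizing them causes an error $O(e^{-c\xi})$. By eqs.(16), (23) and (26), each of the two groups gains $\mathcal I+O(\xi^{-3/2})$ in the first term of eq.(25). The second term loses $\mathcal I$. For large $\xi$ we find

$$\mathcal E(J'\cup J'')\ge\mathcal E(J')+\mathcal E(J'')+\mathcal I-C\xi^{-3/2}>\mathcal E(J')+\mathcal E(J''). \tag{27}$$

*Extraction of profiles.* Let $V_n$ be a maximizing sequence for $\mathcal F_J$, with maximizing orthonormal eigenvectors $f_{j,n}$ and eigenphases $\theta_{j,n}\to\theta_j\in[0,\alpha]$. The set $J_+=\{j:\theta_j>0\}$ is nonempty because $\mathcal E(J)>0$. Passing to subsequences, we successively choose shifts $g_n^1,g_n^2,\dots$, with diverging differences, such that

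$$(V_n)_{-g_n^l}\rightharpoonup V^l,\qquad W_{g_n^l}^*f_{j,n}\rightharpoonup\phi_j^l\quad(j\in J_+),$$

and $\phi_j^l\ne0$ for at least one $j$. By **(c)**, $M_{V^l}\phi_j^l=e^{i\theta_j}\phi_j^l$. Thus $\|V^l\|_2\ge\min_{J_+}r(\theta_j)>0$, and by **(d)** the process stops after finitely many steps.

Put $w_{j,n}=f_{j,n}-\sum_lW_{g_n^l}\phi_j^l$. No shifted subsequence of $w_{j,n}$ has a nonzero weak limit. For shifts at bounded distance from some $g_n^l$, the limit has been subtracted. For all other shifts, a nonzero limit would allow the process to continue. So **(b)** gives $(M_{V_n}-1)w_{j,n}\to0$, while **(c)** gives $(M_{V_n}-e^{i\theta_j})w_{j,n}\to0$. Hence $w_{j,n}\to0$.

It follows that the vectors $(\phi_j^l)_l$, $j\in J_+$, are orthonormal eigenvectors of $\bigoplus_lM_{V^l}$. Counting multiplicities, we can split $J_+$ into disjoint sets $J_l$ so that $\Theta_{V^l}$ has orthonormal eigenvectors with eigenvalues $\theta_j$, $j\in J_l$. By **(d)**,

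$$\mathcal E(J)\le\sum_{J_+}m_j\theta_j-\frac12\sum_l\|V^l\|_2^2\le\sum_{J_l\ne\emptyset}\mathcal F_{J_l}(V^l)\le\sum_{J_l\ne\emptyset}\mathcal E(J_l). \tag{28}$$

By eq.(27) and the positivity of $\mathcal E$, this is possible only if one $J_l$ equals $J$. Equality then holds throughout, so that $V^l$ is a maximizer with all $\theta_j>0$. This completes the induction.

*Order of the phases.* If $m_j>m_k$, exchanging $f_j$ and $f_k$ shows that $\theta_j\ge\theta_k$. If the phases were equal, eq.(26) would hold for every unitary mixture of $f_j$ and $f_k$. Then $|c_1\psi_j+c_2\psi_k|=|\psi_j|$ for all unit vectors $(c_1,c_2)$. At each point some choice makes the left side vanish, so $\psi_j=0$, which is absurd.

Finally, eq.(22) with $\alpha=\pi$ makes eq.(24) explicit.

**Result III.** *Let $\delta=0$ and $N\ge1$, and let $E_1,\dots,E_N>0$ satisfy*

$$\sum_jE_j<\frac2{\pi\kappa^2\Lambda}, \tag{29}$$

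*or, more generally, eq.(24). Then eq.(1) has an exponentially localized breather with*

$$\|U_j(Z)\|^2=E_j,\qquad\langle U_j(Z),U_k(Z)\rangle=0\quad(j\ne k)$$

*for all $Z$. Moreover, $E_j>E_k$ implies $\theta_j>\theta_k$.*

By orthogonality, no constant change of polarization basis reduces this breather to fewer than $N$ components.

## 5. Breather Dynamics with Normal or Anomalous Residual Dispersion

We now take $\sigma=\sigma_0+\delta/P$, where $\sigma_0$ is a zero-mean map as in Section 2, and fix $\theta\in(0,2\pi)$. For small $\delta$, eq.(4) holds uniformly. We write $M_V^\delta$ for the operator in eq.(11), $M_V=M_V^0$ and $r=r(\theta)$. To treat both signs of $\delta$ together, we use potentials that are even in $T$.

**A. Even Potentials**

Let $r_0\ge r$ be the infimum in eq.(21) over even potentials. We first show that

$$r_0<\sqrt2\,r. \tag{30}$$

Let $V=m|\psi|^2$ be the minimizer of Section 4A, and let $\check V(z,T)=V(z,-T)$. Apply eq.(23) to $V$ and $\check V$, and set

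$$\tilde V=(1-\lambda)(V+\check V_g),\qquad\lambda=\frac{3\mathcal I}{4r^2}.$$

This potential becomes even after the shift $-g/2$, and $\|\tilde V\|_2^2=2r^2-\mathcal I+O(\mathcal I^2)$. If $\|\tilde V\|_2<r_0$, then **(e)** gives $M_{\tilde V}=e^{i\Theta}$ with $0\le\Theta<\theta$. But eq.(16) gives

$$\langle f,\Theta f\rangle=\theta+\frac{\mathcal I}{4m}+O(\xi^{-3/2})>\theta$$

for large $\xi$. Hence $r_0\le\|\tilde V\|_2$, which proves eq.(30).

Fix $\rho$ with $r_0/\sqrt2<\rho<r$. There is $a>0$, with $a<\theta<2\pi-a$, such that for all small $\delta$

$$\|(M_V^\delta-e^{i\theta})f\|>a\|f\|\qquad\text{if }V\ge0,\ \|V\|_2\le\rho,\ f\ne0. \tag{31}$$

Otherwise **(b)** and **(c)**, applied along sequences $a_n,\delta_n\to0$, would give $r\le\rho$.

**B. The Truncated Period Map**

The true period map is $e^{-i\delta D^2/2}M_V^\delta$. We replace its first factor by

$$B_\delta=e^{-ib_\delta(D)},\qquad b_\delta(k)=\max\{-a,\min(\delta k^2/2,\,a)\}. \tag{32}$$

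Let $r_\delta$ be the infimum of $\|V\|_2$ over even $V\ge0$ for which $e^{i\theta}$ is an eigenvalue of $B_\delta M_V^\delta$. Then

$$\limsup_{\delta\to0}r_\delta\le r_0. \tag{33}$$

To see this, take an even $V\ge0$ with $M_Vf=e^{i\theta}f$ and $\|f\|=1$, and let $t>1$. Suppose $r_\delta>t\|V\|_2$ along a sequence $\delta\to0$. By **(e)**, the spectrum of $B_\delta M_{tV}^\delta$ lies in the arc $\{e^{ix}:-a\le x\le\theta\}$. So does that of its strong limit $M_{tV}$. Since $\iint V|\psi|^2>0$, this contradicts eq.(16) when $t$ is close to $1$.

Next let $\delta_n\to\delta$ be small. Let $V_n\ge0$ be even, with $\|V_n\|_2\le\sqrt2\rho$, and suppose $B_{\delta_n}M_{V_n}^{\delta_n}f_n=e^{i\theta}f_n$ with $\|f_n\|=1$. The point $e^{i\theta}$ stays away from the spectrum of $B_{\delta_n}$, so **(b)** applies. Along a subsequence, $W_{g_n}^*f_n\rightharpoonup f\ne0$ and $(V_n)_{-g_n}\rightharpoonup V$.

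The symbols $b_{\delta_n}(k+\xi_n)$ are uniformly bounded and uniformly Lipschitz. We may therefore assume that $W_{g_n}^*B_{\delta_n}W_{g_n}$ converges strongly to a unitary $B'$ with $\|B'-1\|\le a$. By **(c)**, $B'M_V^\delta f=e^{i\theta}f$, so eq.(31) forces $\|V\|_2>\rho$.

Evenness also gives $(V_n)_{g_n}\rightharpoonup\check V$. If $g_n$ were unbounded, **(d)** would give $\|V\|_2\le\rho$. Thus $g_n$ is bounded, and we may take $g_n=0$ and $B'=B_\delta$. This has two consequences.

First, for each small $\delta$ the infimum $r_\delta$ is attained at some $V_\delta$. Its eigenvector can be chosen even or odd, so $|\psi|^2$ is even. The variation of Section 4A, with $B=B_\delta$ in **(e)** and **(f)**, gives $V_\delta=|v_\delta|^2$. Here $v_\delta$ solves the scalar eq.(3), and

$$v_\delta(1)=e^{i\theta}e^{-i\delta D^2/2}B_\delta^{-1}v_\delta(0). \tag{34}$$

Second, along any sequence $\delta_n\to0$, each weak limit point of $V_{\delta_n}$ has norm at least $r_0$. By eq.(33) the convergence to it is strong, so these intensities are precompact.

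We can now apply eq.(18) with $e=(1,0)$ along every such sequence. It follows that $\|e^{\mu|D|}v_\delta(0)\|\le C$ for all small $\delta$. The multiplier $e^{-i\delta D^2/2}B_\delta^{-1}$ in eq.(34) equals $1$ for $|k|\le\sqrt{2a/|\delta|}$, so it acts only on an exponentially small tail. Also $\|v_\delta\|_4^2\to r_0$, so eqs.(10) and (17) bound $\|v_\delta(0)\|$ below and above.

**Result IV.** *For every $\theta\in(0,2\pi)$ there are $c,C,\delta_0>0$ such that, for $0<|\delta|\le\delta_0$, eq.(3) has a solution $u_j=c_jv_\delta$, with $(c_j)$ any unit vector, satisfying*

$$C^{-1}\le\|u(0)\|\le C,\qquad\|u(1)-e^{i\theta}u(0)\|\le Ce^{-c/\sqrt{|\delta|}}. \tag{35}$$

The truncation serves only to select the initial pulse. The solution in eq.(35) obeys the unmodified equation, for normal ($\delta<0$) as well as anomalous ($\delta>0$) average dispersion.

## 6. Reduction to the Averaged Single NLS and the Two-Step Map

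**A. Small Phase Shift**

Let $\delta=0$. The ground states of the averaged equation$^{6,7}$ are the maximizers of $q=\sup_{\|h\|=1}\|Sh\|_4^2$.

Apply eq.(16) at the zero potential, with $Y=t|Sh|^2/\|Sh\|_4^2$. It gives $\theta\ge tq-Ct^2$ for $0<t<\min\{1,r(\theta)\}$, so $r(\theta)\le\theta/q+O(\theta^2)$. For the breather $v$ of Result **II**, with $f=v(0)/\|v(0)\|$, eq.(12) gives $2\sin\frac\theta2\le r\|Sf\|_4^2+O(r^2)$. Together with $\|v\|_4^2=r$, these yield

$$\|Sf\|_4^2=q-O(\theta),\qquad\|v(0)\|^2=\frac\theta{q^2}+O(\theta^2). \tag{36}$$

As $\theta\to0$, the normalized exact breathers thus form a maximizing family for the averaged problem.

**B. The Lossless Two-Step Map**

Let $\Upsilon=1$, and let the zero-mean map consist of two fibers, each accumulating dispersion of magnitude $\Delta$. Then $s$ is uniformly distributed on an interval of length $\Delta$, and eq.(7) gives $\kappa^2=2/\sqrt{\pi\Delta}$. Eq.(29) becomes

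$$\sum_jE_j<\frac1P\sqrt{\frac\Delta\pi}. \tag{37}$$

For example, take the map of Refs. 1 and 3 with its mean removed, keeping their reference dispersion of $0.2$ ps/(km·nm) and pulse width of $50$ ps. The dispersion length is about $3160$ km, so $P\approx0.161$ and $\Delta\approx1.64$. The bound in eq.(37) is about $4.5$, which exceeds the total energy $4$ used in Ref. 3.

None of the Gaussian formulas of Ref. 3 is needed here. We note that the cross-phase integral in its eq.(15) should contain $(\kappa_1^2\eta_1^2+\kappa_2^2\eta_2^2)^{-1/2}$ in place of the exponential.

## 7. Conclusion

At zero average dispersion, the full **DM** vector **NLS** has exact, exponentially localized breathers for any number of components, with loss and amplification included. Locked breathers exist for every phase shift in $(0,2\pi)$. Orthogonal breathers exist with arbitrary energy ratios, so coupled breathers need not have proportional components. With a small residual dispersion of either sign, locked pulses return after one period up to an exponentially small error.

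We have not proved exact periodicity for $\delta\ne0$, where radiation is expected,$^{13,14}$ or the existence of orthogonal breathers beyond the energy range of eq.(24). Stability and the effect of amplifier noise are also not treated here.
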